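\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Time-dependent inverse-square potentials]{Smoothing and Strichartz estimates for Schr\"odinger equations with large time-dependent inverse-square potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V(t,x)$ be a real potential with $|V|\le M|x|^{-2}$ on $\R\times\Rd$, $d\ge3$. Under a virial positivity condition, we prove global smoothing and endpoint Strichartz estimates for $-\Delta+V(t,x)$. The constant $M$ is arbitrary and $V$ is only measurable in time. For homogeneous potentials the condition is also necessary, and we find the best smoothing constant. Positivity of $V$ is not enough: we construct a smooth nonnegative time-periodic potential with a bound state. The method also applies to large time-dependent metrics and magnetic potentials.
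\end{abstract}

\maketitle

\section{Introduction}

We study the Schr\"odinger equation on $\Rd$, $d\ge3$,
\begin{equation}\label{eq}
i\partial_tu=H(t)u+F,\qquad u(s)=f,
\end{equation}
where $H(t)=-\Delta+V(t,x)$ and $V$ is a real measurable function such that
\begin{equation}\label{H1}
|V(t,x)|\le M|x|^{-2}.
\end{equation}
Write $r=|x|$, $\omega=x/r$ and $\nu_0=\frac{d-2}{2}$. For an interval $I$, set
$$
\|u\|_{X(I)}=\|r^{-1}u\|_{L^2(I\times\Rd)},\qquad \|F\|_{X'(I)}=\|rF\|_{L^2(I\times\Rd)},
$$
and omit $I$ when $I=\R$. A \emph{solution} is a function $u\in C(I;L^2)$ which lies in $X(J)$ for each compact $J\subset I$ and satisfies \eqref{eq} in the sense of distributions. A pair $(p,q)$ is \emph{admissible} if $2\le p\le\infty$ and $\frac2p+\frac dq=\frac d2$.

The bound \eqref{H1} is invariant under the scaling of the equation. Strichartz estimates can fail for potentials with slower decay or a stronger singularity \cite{GVV,Du}. When $V$ does not depend on time, the critical case is well understood. Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{B1,B2} proved the Kato--Yajima estimate $\|u\|_X\lesssim\|f\|_{L^2}$ and Strichartz estimates for large potentials, under positivity conditions of the type
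\begin{equation}\label{static}
-\Delta+V\ge\delta r^{-2},\qquad -\Delta-V-x\cdot\nabla V\ge\delta r^{-2}.
\end{equation}
Extensions, including the double endpoint estimate and the gain of half a derivative, were obtained in \cite{BVZ,BM,Mi}. These results rest on the resolvent or the spectral resolution of $H$.

Much less is known for time-dependent potentials. Global estimates are available for small potentials and small perturbations of a fixed operator \cite{RS,Pi,Be}, and for potentials with some integrability in time \cite{DPV}. They also hold, after removing bound states and under spectral assumptions, for time-periodic potentials in $L^{d/2}_xL^\infty_t$ \cite{Go}. To our knowledge, the problem has remained open even for the model $V=\alpha(t)|x|^{-2}$ with $\alpha$ bounded and positive. For large time-dependent asymptotically flat operators, Marzuola, Metcalfe and Tataru \cite{MMT} proved global estimates up to a localized error term. They asked when this term can be removed, and left the time-dependent case open.

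Our main result shows that, within the class \eqref{H1}, the estimates known under \eqref{static} hold for arbitrary time dependence. We assume that for some $\delta>0$ and almost every $t$,
\begin{equation}\label{H2}
-2\Delta-x\cdot\nabla V(t,\cdot)\ge\delta r^{-2}
\end{equation}
as forms on $C_c^\infty(\Rd\setminus\{0\})$. The derivative of $V$ is taken in the sense of distributions.

\begin{thm}\label{thm1}
Suppose that $d\ge3$ and that $V$ satisfies \eqref{H1} and \eqref{H2}. Let $(p,q)$ and $(\tilde p,\tilde q)$ be admissible, let $\sigma>1/2$, and let $Y$ be either $X'$ or $L^{\tilde p'}_tL^{\tilde q'}_x$. Then for all $s\in\R$, $f\in L^2$ and $F\in Y$, the problem \eqref{eq} has a unique global solution, and
\begin{equation}\label{main}
\|u\|_X+\|\la x\ra^{-\sigma}(-\Delta)^{1/4}u\|_{L^2(\R^{1+d})}+\|u\|_{L^p_tL^q_x}\le C\big(\|f\|_{L^2}+\|F\|_Y\big).
\end{equation}
The constant $C$ depends on $V$ only through $M$ and $\delta^{-1}$, and at most polynomially. The solution operators $U(t,s)$ of the homogeneous equation are unitary on $L^2$. The strong limits of $U(0,t)e^{it\Delta}$ as $t\to\pm\infty$ exist and are unitary.
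\end{thm}

We make three comments on the hypotheses.
\begin{enumerate}[{\rm (i)}]
\item Condition \eqref{H2} follows by adding the two inequalities in \eqref{static}. Thus the potential may move in any measurable way through the class of \cite{B2}, with fixed constants. (The papers \cite{BVZ,BM,Mi} also allow some static potentials for which $r^2V$ is unbounded. We do not treat those.)
\item Every potential satisfying \eqref{H1} which is nonincreasing along rays from the origin is covered. An example is a barrier of bounded height on a bounded star-shaped set, where both the height and the set change with time.
\item There is no smallness assumption, and no continuity, periodicity or decay in time. The existence of the propagator is part of the conclusion.
\end{enumerate}

For homogeneous potentials we have a complete answer.

\begin{thm}\label{thm2}
Let $V=\alpha(t,\omega)r^{-2}$ with $\alpha\in L^\infty(\R\times\Sd)$ real. Let $\mu(t)$ be the lowest eigenvalue of $-\Delta_{\Sd}+\alpha(t,\cdot)+\nu_0^2$, and put $\mu_*=\operatorname{ess\,inf}\mu$.
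\begin{enumerate}[{\rm (a)}]
\item If $\mu_*>0$, then Theorem \ref{thm1} applies, and for every $s\in\R$,
$$
\sup_{\|f\|_{L^2}=1}\int_\R\int_{\Rd}\frac{|U(t,s)f|^2}{|x|^2}\,dx\,dt=\frac{\pi}{2\sqrt{\mu_*}}.
$$
\item Conversely, if $\|u\|_X\le C\|(i\partial_t-H(t))u\|_{X'}$ for all $u\in C_c^\infty(\R\times(\Rd\setminus\{0\}))$, then $\mu_*\ge1/C$.
\end{enumerate}
\end{thm}

For $\alpha=0$ the constant in (a) is due to Simon \cite{Si}, and for constant $\alpha$ it comes from the computation in \cite{B1}. Theorem \ref{thm2} says that varying $\alpha$ in time never does worse than its worst frozen value.

A smooth, compactly supported, nonnegative static potential satisfies the smoothing and Strichartz estimates whether or not it is repulsive; see \cite{RS,MMT}. One may therefore hope to replace \eqref{H2} by $V\ge0$. This is impossible.

\begin{thm}\label{thm3}
Let $d\ge3$, and let $\alpha_0\ge0$ satisfy $\nu_0^2+\alpha_0>1$. There is a smooth time-periodic potential $V\ge0$, equal to $\alpha_0|x|^{-2}$ for $|x|\ge6$, such that $i\partial_tu=(-\Delta+V)u$ has a nonzero smooth time-periodic solution in $C(\R;L^2)$. In particular, for $d\ge5$ the potential can be taken compactly supported in $x$.
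\end{thm}

This is a counterpart of the result of Colombini, Petkov and Rauch \cite{CPR}, who showed that a nonnegative time-periodic potential can destroy decay for the wave equation.

Finally, we consider the operators
\begin{equation}\label{gen}
H(t)=D\cdot a(t,x)D+b(t,x)\cdot D+D\cdot b(t,x)+V(t,x),\qquad D=-i\nabla,
\end{equation}
with real measurable coefficients and a symmetric matrix $a$. We assume that
\begin{equation}\label{G1}
|a|+|x\cdot\nabla a|+|(x\cdot\nabla)^2a|+r|b|+r|x\cdot\nabla b|+r^2|V|\le M.
\end{equation}
With $\tilde b=b-x\cdot\nabla b$, we also assume that for some $\kappa\in(0,1]$ and almost every $t$,
\begin{equation}\label{G2}
D\cdot(2a-x\cdot\nabla a)D+\tilde b\cdot D+D\cdot\tilde b-x\cdot\nabla V\ge-\kappa\Delta
\end{equation}
as forms on $C_c^\infty(\Rd\setminus\{0\})$.

\begin{thm}\label{thm4}
Suppose that $d\ge3$ and that \eqref{G1} and \eqref{G2} hold.
\begin{enumerate}[{\rm (a)}]
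\item If $u\in L^2(I;H^1)\cap H^1(I;H^{-1})$ satisfies \eqref{eq} on a compact interval $I\ni s$, then
$$
\|u\|_{X(I)}\le C(d,M,\kappa)\big(\|f\|_{L^2}+\|F\|_{X'(I)}\big).
$$
\item Assume in addition the asymptotic flatness conditions \eqref{flat} below. Then every $u\in C(\R;H^1)$ with $i\partial_tu=H(t)u$ satisfies $\|u\|_{L^p_tL^q_x}\lesssim\|u(0)\|_{L^2}$ for all admissible $(p,q)$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (b) removes the error term of \cite{MMT} under the explicit condition \eqref{G2}. When $b=0$ and $V=0$, this condition reads $2a-x\cdot\nabla a\ge\kappa I$. We do not claim that it is necessary. By Theorem \ref{thm3}, however, the error term cannot be removed on the basis of nontrapping and positivity alone.
\end{rem}

The usual virial and Morawetz multipliers have order one. They require bounds on Sobolev norms of the solution, which are not available here. We use instead a bounded function of the generator of dilations $A$, so that conservation of mass suffices. Bounded multipliers with a positive commutator go back to Putnam and Kato \cite{Ka} and Lavine \cite{La}. Closest to our argument is the work of Soffer \cite{So}, who used $\tanh(A/R)$ for dilation analytic repulsive potentials. The method of the weakly conjugate operator \cite{BKM} is also related, but it requires control of a second commutator. Our multiplier is
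$$
\frac{A}{N+\sqrt{A^2+4}}.
$$
After a change of unknown, its commutator with $H(t)$ is exactly $N$ times the virial form plus a form independent of $N$. The latter is bounded without differentiating $V$, and it is absorbed when $N$ is large. For Theorem \ref{thm3} we add two stationary states and modify each one where the other dominates, a device familiar from Meshkov's construction \cite{Me}. Time reversal symmetry allows us to keep the potential real.

Section 2 collects facts about the free equation and about dilations, and recalls two known theorems. The commutator estimates are proved in Section 3. In Section 4 we derive a priori estimates, construct the two stationary states, and then prove the four theorems.

We write $\la f,g\ra=\int f\cdot\bar g\,dx$ and $\|f\|=\|f\|_{L^2(\Rd)}$, and $B_R$ is the ball of radius $R$ about the origin. The notation $P\lesssim Q$ means $P\le CQ$ with $C$ independent of the functions being estimated.

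\section{Preliminaries}

\subsection{The free equation}
For fixed $s$, put $\Gamma F(t)=-i\int_s^te^{i(t-t')\Delta}F(t')\,dt'$.

\begin{thm}[\cite{KY,KT,IK,Mi}]\label{free}
For $f\in L^2$ and $F\in Y$, the function $u=e^{i(t-s)\Delta}f+\Gamma F$ belongs to $C(\R;L^2)$ and satisfies \eqref{main}.
\end{thm}

The bounds in $X$ and $L^p_tL^q_x$ follow from the Lorentz space form of the Strichartz estimates \cite[Theorem 10.1]{KT}, since $r^{-1}\in L^{d,\infty}$. For the middle term in \eqref{main} see \cite[Lemma 3.2]{Mi}; when $\tilde p>2$ one also uses the Christ--Kiselev lemma.

Under \eqref{H1} we have $\|Vu\|_{X'(I)}\le M\|u\|_{X(I)}$. Hence, by uniqueness for the free equation, the solutions of \eqref{eq} are exactly the functions, locally in $X$, which satisfy
\begin{equation}\label{duh}
u=e^{i(t-s)\Delta}f+\Gamma(Vu+F).
\end{equation}

\subsection{The generator of dilations}
Let $A=-i(x\cdot\nabla+\frac d2)$, so that $e^{iyA}f(x)=e^{dy/2}f(e^yx)$. The unitary map $f\mapsto e^{dy/2}f(e^y\omega)$ onto $L^2(\R_y\times\Sd)$ turns $A$ into $-i\partial_y$. In particular, functions of $A$ commute with functions of $\omega$ and with the spherical gradient $\nabla_\omega$.

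Let $z\in H^1$ and $w=z/r$. A computation on the dense subspace $C_c^\infty(\Rd\setminus\{0\})$ shows that $w\in D(A)$ and
\begin{equation}\label{polar}
\nabla z=i\omega(A+i\nu_0)w+\nabla_\omega w,\qquad
\|\nabla z\|^2=\|Aw\|^2+\nu_0^2\|w\|^2+\|\nabla_\omega w\|^2.
\end{equation}
Define $T:H^1\to L^2(\Rd;\mathbb C^{d+1})$ by $Tz=(Dz,z/r)$. We let $A$ act on vectors componentwise. Let $\mathcal H$ be the class of functions which are bounded and holomorphic in a strip $|\im\zeta|<1+\eta$ for some $\eta>0$.

\begin{lem}\label{shift}
If $g\in\mathcal H$, then $g(A)$ is bounded on $H^1$ and $Tg(A)=g(A-i)T$.
\end{lem}

\begin{proof}
By homogeneity, $Te^{iyA}=e^{iy(A-i)}T$. Let $g_\epsilon(\zeta)=e^{-\epsilon\zeta^2}g(\zeta)$. Shifting the contour in the Fourier transform gives $g_\epsilon(\zeta)=\int k_\epsilon(y)e^{iy\zeta}dy$ for $|\im\zeta|\le1$, with $|k_\epsilon(y)|\le C_\epsilon e^{-(1+\eta/2)|y|}$. So the identity holds for $g_\epsilon$. As $\epsilon\to0$, we have $g_\epsilon\to g$ boundedly and pointwise on $\R$ and on $\R-i$. Since $T$ is closed on $L^2$, the lemma follows.
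\end{proof}

\subsection{Two known theorems}
Let $S=\sgn A$. In the variable $y=\log r$, this operator is a multiple of the Hilbert transform. The following estimate is trivial for $j=l=0$. In the other cases it is Calder\'on's commutator theorem and its extension \cite[Lemma 3.1]{DMP}, applied on each ray. Those cases are needed only for Theorem \ref{thm4}.

\begin{thm}[\cite{Ca,DMP}]\label{cald}
Let $j,l\in\{0,1\}$, and let $k$ and $(x\cdot\nabla)^{j+l}k$ be bounded. Then for $\phi,\psi\in D(A)$,
$$
|\la[k,S]A^j\phi,A^l\psi\ra|\lesssim\|(x\cdot\nabla)^{j+l}k\|_\infty\|\phi\|\,\|\psi\|.
$$
\end{thm}

Let $\Omega_0=\R\times B_2$ and $\Omega_j=\R\times\{2^j\le r\le2^{j+1}\}$ for $j\ge1$. The asymptotic flatness conditions of \cite{MMT} are
\begin{equation}\label{flat}
\begin{gathered}
\sum_{j\ge0}\sup_{\Omega_j}\Big[\la x\ra^2\big(|\partial_x^2a|+|\partial_ta|\big)+\la x\ra\big(|\partial_xa|+|b|\big)+|a-I|\Big]<\infty,\\
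\sup_{t,x}\la x\ra^2(|V|+|\dv b|)<\infty,\qquad
\limsup_{|x|\to\infty}\,\sup_t\la x\ra^2(|V|+|\dv b|)<\varepsilon_0,
\end{gathered}
\end{equation}
where $\varepsilon_0>0$ is the small constant fixed there. A uniformly elliptic matrix $a$ is \emph{nontrapping} if, for each $R$, the geodesic arcs of the metric $a(t,\cdot)^{-1}$ contained in $B_R$ have length bounded uniformly in $t$.

\begin{thm}[{\cite[Section 1.2]{MMT}}]\label{mmt}
Let $H(t)$ be as in \eqref{gen}. Assume that \eqref{flat} holds and that $a$ is nontrapping. If $R$ is large enough, then solutions of $i\partial_tu=H(t)u$ satisfy
$$
\|u\|_{L^p_tL^q_x}\lesssim\|u(0)\|+\|u\|_{L^2(\R\times B_R)}
$$
for every admissible pair $(p,q)$.
\end{thm}

\section{Some commutator estimates}

In this section $t$ is fixed and is dropped from the notation. The operator \eqref{gen} is given by
$$
\la Hf_1,f_2\ra=\la hTf_1,Tf_2\ra,\qquad h=\begin{pmatrix}a&rb\\ rb^{\top}&r^2V\end{pmatrix},
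$$
where $h$ is a bounded symmetric matrix. For $g\in\mathcal H$ real on $\R$, and $f\in H^1$, set
\begin{equation}\label{Cg}
\cC_g[f]=2\im\la Hf,g(A)f\ra=2\im\la hTf,g(A-i)Tf\ra.
\end{equation}
This is the quadratic form of $i[H,g(A)]$. For $z\in H^1$ with $Tz\in D(A)$, define the virial form
$$
\cB[z]=2\im\la hTz,(A-i)Tz\ra.
$$

If $k$ is a bounded symmetric matrix, integration by parts gives
\begin{equation}\label{ibp}
2\im\la k\phi,(A-i)\phi\ra=\la(2k-x\cdot\nabla k)\phi,\phi\ra
\end{equation}
for $\phi\in C_c^\infty(\Rd\setminus\{0\})$. If $x\cdot\nabla k$ is bounded, this holds for all $\phi\in D(A)$. Thus on test functions $\cB$ is the form on the left of \eqref{G2}.

Under \eqref{G1}, the form $\cB$ is continuous with respect to $\|\nabla z\|$. Indeed, we use \eqref{ibp} for the blocks $a$ and $rb$, and \eqref{polar} for the block $r^2V$. Hence \eqref{G2} implies
\begin{equation}\label{Bpos}
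\cB[z]\ge\kappa\|\nabla z\|^2\qquad\text{whenever } z\in H^1,\ Tz\in D(A).
\end{equation}

\begin{lem}\label{upgrade}
Let $a=I$ and $b=0$. Then \eqref{H1} and \eqref{H2} imply \eqref{G2} with $\kappa=\delta/(\delta+M^2+2M)$.
\end{lem}

\begin{proof}
Let $z$ be a test function and $w=z/r$. By \eqref{polar},
$$
\cB[z]\ge2\|\nabla z\|^2-2M\|w\|(\|\nabla z\|+\|w\|)\ge\|\nabla z\|^2-(M^2+2M)\|w\|^2.
$$
It remains to use $\delta\|w\|^2\le\cB[z]$, which is \eqref{H2}.
\end{proof}

The next proposition is the main step of the paper. Let $\rho(\zeta)=(\zeta^2+4)^{1/2}$, with the principal branch. For $|\im\zeta|\le3/2$ we have
\begin{equation}\label{rho}
\re\rho(\zeta)\ge\big(\re(\zeta^2+4)\big)^{1/2}=\big((\re\zeta)^2+4-(\im\zeta)^2\big)^{1/2}.
\end{equation}
So for $N\ge1$ the functions $(N+\rho)^{-1}$ and
$$
g_N(\zeta)=\frac{\zeta}{N+\rho(\zeta)}
$$
belong to $\mathcal H$. Moreover, $g_N$ is real on $\R$, and $|g_N|\le1$ on $\R$ and on $\R-i$.

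\begin{prop}\label{key}
Assume \eqref{G1} and \eqref{G2}. There are $C_1,c_1>0$, depending only on $d$, such that with $N=1+2C_1M/\kappa$,
$$
\cC_{g_N}[f]\ge\frac{c_1\kappa}{N}\,\|r^{-1}f\|^2\qquad\text{for all } f\in H^1.
$$
\end{prop}

\begin{proof}
Write $Z=A-i$, and set $z=(N+\rho(A))^{-1}f$, $w=z/r$ and $\Phi=Tz=(Dz,w)$. By Lemma \ref{shift}, $\Phi=(N+\rho(Z))^{-1}Tf$. Hence $\Phi\in D(A)$ and
$$
Tf=(N+\rho(Z))\Phi,\qquad g_N(Z)Tf=Z\Phi.
$$
Inserting this in \eqref{Cg}, we obtain the identity
\begin{equation}\label{ident}
\cC_{g_N}[f]=N\cB[z]+\mathcal R,\qquad \mathcal R=2\im\la h\rho(Z)\Phi,Z\Phi\ra.
\end{equation}
We claim that, whatever the value of $N$,
\begin{equation}\label{rem}
|\mathcal R|\le C_1M\|\nabla z\|^2.
\end{equation}

For real $\xi\ne0$, write
$$
\rho(\xi-i)=(\sgn\xi)(\xi-i)+\tau(\xi),\qquad \tau(\xi)=\frac{4}{\rho(\xi-i)+(\sgn\xi)(\xi-i)}.
$$
By \eqref{rho}, $|\tau(\xi)|\le4\la\xi\ra^{-1}$. Since $h$ and $S$ are self-adjoint,
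$$
\mathcal R=-i\la[h,S]Z\Phi,Z\Phi\ra+2\im\la h\tau(A)\Phi,Z\Phi\ra.
$$
It is therefore enough to estimate
$$
J=|\la[k,S]Z\phi,Z\psi\ra|+|\la k\tau(A)\phi,Z\psi\ra|,
$$
where $k$ is an entry of $h$ and $\phi,\psi$ are the corresponding components of $\Phi$. Note that $\|w\|\le\|Zw\|\lesssim\|\nabla z\|$ by \eqref{polar}. We distinguish three cases.

\emph{Case 1: $k=r^2V$.} Here $\phi=\psi=w$, and $J\lesssim M\|Zw\|^2$.

\emph{Case 2: $k=rb_j$.} One of $\phi,\psi$ is $w$ and the other is $D_jz$. Both $k$ and $x\cdot\nabla k$ are $O(M)$. Theorem \ref{cald}, applied to the functions $Zw$ and $D_jz$, bounds the first term of $J$ by $CM\|Zw\|\,\|D_jz\|$. For the second term, the operator
$$
Z^*k\tau(A)=kZ^*\tau(A)-i(x\cdot\nabla k)\tau(A)
$$
has norm $O(M)$. So this term is at most $CM\|\phi\|\,\|\psi\|$.

\emph{Case 3: $k$ is an entry of $a$.} Now $(x\cdot\nabla)^2k$ is also $O(M)$. Theorem \ref{cald} bounds the first term by $CM\|\phi\|\,\|\psi\|$. The second term is treated as in Case 2.

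This proves \eqref{rem}. By \eqref{Bpos}, \eqref{ident} and the choice of $N$,
$$
\cC_{g_N}[f]\ge\tfrac12N\kappa\|\nabla z\|^2.
$$
Finally, $r^{-1}f=(N+\rho(Z))w$, so that $\|r^{-1}f\|\lesssim N\|Zw\|\lesssim N\|\nabla z\|$. The proposition follows.
\end{proof}

For homogeneous potentials there is an optimal multiplier.

\begin{prop}\label{sharp}
For each $\nu>0$ there is $g\in\mathcal H$, real and bounded by $\pi/(4\nu)$ on $\R$, with the following property. If $H=-\Delta+\alpha(\omega)r^{-2}$, where $\alpha$ is bounded and $-\Delta_{\Sd}+\alpha+\nu_0^2\ge\nu^2$, then $\cC_g[f]\ge\|r^{-1}f\|^2$ for all $f\in H^1$.
\end{prop}

\begin{proof}
For $|\im\zeta|<1+\nu$, put
$$
g(\zeta)=\frac1{2\nu}\int_0^\infty\frac{e^{-\nu y}}{\sinh y}\,\sin(y\zeta)\,dy.
$$
The kernel $e^{-\nu y}/\sinh y$ equals $y^{-1}\mathbf 1_{(0,1)}(y)+O(e^{-(1+\nu)y})$, and the sine integral is bounded on horizontal strips. Hence $g\in\mathcal H$ and $g(\pm\infty)=\pm\pi/(4\nu)$.

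On $\R$, the derivative $g'$ is a positive multiple of the Fourier transform of $e^{-\nu|y|}\cdot y/\sinh y$. Both factors have positive Fourier transforms. So $g$ is increasing, and $|g|\le\pi/(4\nu)$ on $\R$. Also,
$$
\gamma(\xi):=-2\im g(\xi-i)=\frac1\nu\int_0^\infty e^{-\nu y}\cos(y\xi)\,dy=\frac1{\xi^2+\nu^2}.
$$

The matrix $h=\operatorname{diag}(I,\alpha)$ commutes with $A$, so $\cC_g[f]=\la h\gamma(A)Tf,Tf\ra$. Set $v=\gamma(A)^{1/2}(f/r)$. By \eqref{polar},
$$
\cC_g[f]=\|Av\|^2+\nu_0^2\|v\|^2+\|\nabla_\omega v\|^2+\la\alpha v,v\ra\ge\|Av\|^2+\nu^2\|v\|^2=\|r^{-1}f\|^2.
$$
This is the required bound.
\end{proof}

\section{Smoothing estimates and bound states}

\subsection{A priori estimates}

\begin{lem}\label{apriori}
Let $g\in\mathcal H$ be real on $\R$. Suppose that for almost every $t$ we have $\cC_g[f]\ge c\|r^{-1}f\|^2$ on $H^1$, with $c>0$. Let $I=[t_1,t_2]$, $F\in X'(I)$, and $i\partial_tu=H(t)u+F$ on $I$. Assume one of the following:
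\begin{enumerate}[{\rm (a)}]
\item \eqref{G1} holds and $u\in L^2(I;H^1)\cap H^1(I;H^{-1})$;
\item $H(t)=-\Delta+V$, \eqref{H1} holds and $u\in C(I;L^2)\cap X(I)$.
\end{enumerate}
Then
\begin{gather}
\|u(t_2)\|^2-\|u(t_1)\|^2=2\im\int_I\la F,u\ra\,dt,\label{mass}\\
c\|u\|_{X(I)}^2\le\la g(A)u,u\ra\Big|_{t_1}^{t_2}+2\sup_{\R-i}|g|\,\|F\|_{X'(I)}\|u\|_{X(I)}.\label{mono}
\end{gather}
\end{lem}

\begin{proof}
Assume (a). The operator $g(A)$ is self-adjoint on $L^2$ and bounded on $H^1$. So $\la g(A)u,u\ra$ is absolutely continuous in $t$, and
$$
\frac{d}{dt}\la g(A)u,u\ra=2\re\la\partial_tu,g(A)u\ra=\cC_g[u]+2\im\la rF,g(A-i)r^{-1}u\ra
$$
by Lemma \ref{shift}. Integration gives \eqref{mono}. The same computation with $g=1$ gives \eqref{mass}.

Now assume (b). Choose Schwartz functions $f_n\to u(t_1)$ in $L^2$, and test functions $G_n$ on $(t_1,t_2)\times(\Rd\setminus\{0\})$ with $G_n\to Vu+F$ in $X'(I)$. Let $u_n$ solve the free equation with source $G_n$ and $u_n(t_1)=f_n$. By Theorem \ref{free}, $u_n\to u$ in $C(I;L^2)\cap X(I)$. Each $u_n$ is as in (a), with source $G_n-Vu_n$, and this source tends to $F$ in $X'(I)$. We can therefore pass to the limit in \eqref{mass} and \eqref{mono}.
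\end{proof}

\begin{prop}\label{kato}
Let $u$ be as in Lemma \ref{apriori}. Assume \eqref{G2} in case (a) and \eqref{H2} in case (b). Then for every $s\in I$,
$$
\|u\|_{X(I)}\le C\big(\|u(s)\|+\|F\|_{X'(I)}\big).
$$
The constant is independent of $I$. It is polynomially bounded in $M$ and $\kappa^{-1}$ in case (a), and in $M$ and $\delta^{-1}$ in case (b).
\end{prop}

\begin{proof}
By Lemma \ref{upgrade} and Proposition \ref{key}, we can apply Lemma \ref{apriori} with $g=g_N$ and $c=c_1\kappa/N$, where $N$ does not depend on $t$. Identity \eqref{mass} on subintervals gives
$$
\sup_I\|u(t)\|^2\le\|u(s)\|^2+2\|F\|_{X'(I)}\|u\|_{X(I)}.
$$
Then \eqref{mono} yields $c\|u\|_{X(I)}^2\le2\|u(s)\|^2+6\|F\|_{X'(I)}\|u\|_{X(I)}$, which implies the claim.
\end{proof}

\subsection{Two stationary states}
We now prepare the proof of Theorem \ref{thm3}. We surround the unit ball by a high barrier with a thin channel through it. A positive state of zero energy crosses the channel more easily than a state of positive energy which oscillates around its axis.

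\begin{lem}\label{states}
Let $\alpha_0$ be as in Theorem \ref{thm3}, and let $D_2=\{5/2<r<9/2\}$. There are a ball $D_1\Subset B_1$, a function $\eta\in C_c^\infty(D_1)$ and constants $E_*,c>0$ with the following property. For every large $\lambda$ there exist $E\in[1,E_*]$ and smooth real functions $V_\lambda,f_0$ on $\Rd$ and $f_1$ on $B_5$ such that:
\begin{enumerate}[{\rm (i)}]
\item $V_\lambda\ge0$, $V_\lambda\ge1$ on $B_5$, and $V_\lambda=\alpha_0r^{-2}$ for $r\ge6$;
\item $(-\Delta+V_\lambda)f_0=\eta$ on $\Rd$, $0<f_0\in L^2$, and $(-\Delta+V_\lambda)f_1=Ef_1$ on $B_5$;
\item on $D_1$ we have $f_1>0$, and $\nabla\log f_1$ and $f_0/f_1$ are $O(1)$ in every $C^k$;
\item on $D_2$ we have $\nabla\log f_0=O(1)$ and $f_1/f_0=O(e^{-c\lambda})$ in every $C^k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(\varrho,\vartheta)$ be polar coordinates for $(x_1,x_2)$. Let $m\ge2$ be an integer to be chosen in terms of $d$, and set $\Sigma_R=B_R\cap\{0<\vartheta<\pi/m\}$. Let $E_*$ be the first Dirichlet eigenvalue of $-\Delta+1$ on $\Sigma_1$. Fix a ball $D_1\Subset\Sigma_1$ and a nonzero $\eta\in C_c^\infty(D_1)$ with $\eta\ge0$.

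Choose a smooth radial $Q\ge0$ such that $Q=1$ on $B_1$, $Q\ge1$ on $B_5$, $Q\ge E_*+1$ for $5/4\le r\le5$, and $Q=\alpha_0r^{-2}$ for $r\ge6$. Choose a smooth radial $\chi$ with $0\le\chi\le1$ which is positive exactly for $1<r<2$ and equals $1$ for $5/4\le r\le7/4$. Then
$$
V_\lambda=Q+\lambda^4\varrho^2\chi
$$
satisfies (i). It is independent of $\lambda$ for $r\le1$ and for $r\ge2$. Below, implicit constants are independent of $\lambda$.

\emph{Step 1: the function $f_1$.} Let $f_1>0$ be the $L^2$-normalized first Dirichlet eigenfunction of $-\Delta+V_\lambda$ on $\Sigma_5$. Its eigenvalue $E$ lies in $[1,E_*]$ by the variational principle. Since $V_\lambda$ is invariant under reflections of the $(x_1,x_2)$ plane, odd reflections extend $f_1$ to a smooth eigenfunction on $B_5$.

We use Agmon's method. Let $\varphi=\sqrt m\,\lambda\min\{(r-5/4)_+,1/2\}$. We test the equation with $e^{2\varphi}f_1$ and apply Wirtinger's inequality in $\vartheta$ to $e^\varphi f_1$. This gives
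$$
\int_{\Sigma_5}\big(m^2\varrho^{-2}+V_\lambda-E-|\nabla\varphi|^2\big)e^{2\varphi}f_1^2\,dx\le0.
$$
Since $m^2\varrho^{-2}+\lambda^4\varrho^2\ge2m\lambda^2$, the bracket is at least $1$ for $r\ge5/4$. For $r<5/4$ it is at least $-E_*$, and $\varphi=0$ there. Hence $\|f_1\|_{L^2(2<r<5)}\lesssim e^{-\sqrt m\lambda/2}$. By interior elliptic estimates,
\begin{equation}\label{f1}
\|f_1\|_{C^k(D_2)}\lesssim e^{-\sqrt m\lambda/2},\qquad\|f_1\|_{C^k(D_1)}\lesssim1.
\end{equation}

We also have $\int_{\Sigma_5}(|\nabla f_1|^2+\lambda^4\varrho^2\chi f_1^2)\le E_*$. So every sequence $\lambda\to\infty$ has a subsequence along which $E\to E_\infty$ and $f_1$ converges in $L^2(\Sigma_5)$. The limit has norm one and vanishes for $r>1$. On $\Sigma_1$ it is a nonnegative solution of $(-\Delta+1-E_\infty)f=0$, hence it is positive. The convergence is locally uniform in $\Sigma_1$. It follows that $f_1\gtrsim1$ on $D_1$ for large $\lambda$.

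\emph{Step 2: the function $f_0$.} Let $f_0\in\dot H^1$ be the variational solution of $(-\Delta+V_\lambda)f_0=\eta$. The maximum principle gives $0<f_0\le(-\Delta)^{-1}\eta$. Thus $f_0=O(1)$ in $C^k(D_1)$, and (iii) follows from Step 1.

Let $\beta=\nu_0+(\nu_0^2+\alpha_0)^{1/2}$. The function $r^{-\beta}$ solves the homogeneous equation for $r\ge6$. Since $f_0\to0$ at infinity, the maximum principle gives $f_0\lesssim r^{-\beta}$ there. As $\beta>d/2$, we get $f_0\in L^2$, which completes (ii).

Comparison with the Dirichlet problem for $-\Delta+1$ on $B_1$ shows that $f_0(0)\gtrsim1$. Consider the balls of radius $1/\lambda$ centered on the segment from $0$ to $\frac72e_d$. Since $d\ge3$, we have $\varrho\le1/\lambda$ on these balls. So for large $\lambda$ they do not meet $D_1$, and $0\le V_\lambda\le2\lambda^2$ on them. After rescaling, Harnack's inequality holds on each of them with a constant depending only on $d$. A chain of $O(\lambda)$ such balls gives
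$$
f_0(\tfrac72e_d)\gtrsim e^{-C_0\lambda},
$$
where $C_0$ depends on $d$ but not on $m$. By Harnack's inequality and interior estimates in $\{2<r<5\}$, we conclude that $f_0\gtrsim e^{-C_0\lambda}$ on $D_2$ and that $\nabla\log f_0=O(1)$ in $C^k(D_2)$. Now fix $m$ with $\sqrt m>2C_0$. Then (iv) follows from \eqref{f1}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1}--\ref{thm4}}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{free}, the operator $Kv=\Gamma(Vv)$ is bounded on $X$. For $0\le\theta\le1$, Hardy's inequality shows that $\theta V$ satisfies \eqref{H1} and \eqref{H2}, with $\delta$ replaced by $\min\{\delta,1/2\}$.

Let $v\in X$ and $v_0=(I-\theta K)v$. Then $v-v_0=\Gamma(\theta Vv)$ solves \eqref{eq} with potential $\theta V$, zero data and source $\theta Vv_0$. Proposition \ref{kato} gives $\|v-v_0\|_X\le CM\|v_0\|_X$. Therefore
$$
\|v\|_X\le(1+CM)\|(I-\theta K)v\|_X\qquad\text{for all }\theta\in[0,1].
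$$
By the method of continuity, $I-K$ is invertible on $X$, and its inverse has norm at most $1+CM$. The function
$$
u=(I-K)^{-1}\big(e^{i(t-s)\Delta}f+\Gamma F\big)
$$
satisfies \eqref{duh}, and $\|Vu\|_{X'}\lesssim\|f\|+\|F\|_Y$. Applying Theorem \ref{free} to \eqref{duh}, we see that $u$ is a solution and that \eqref{main} holds. All constants are polynomially bounded in $M$ and $\delta^{-1}$.

By \eqref{mass}, solutions of the homogeneous equation conserve the $L^2$ norm. This gives uniqueness. It also shows that $U(t,s)$ is an isometry with inverse $U(s,t)$.

Let $W(t)=e^{-it\Delta}U(t,0)$ and $I=[t_1,t_2]$. By \eqref{duh},
$$
|\la(W(t_2)-W(t_1))f,\psi\ra|\le M\|U(t,0)f\|_{X(I)}\|e^{it\Delta}\psi\|_{X(I)}.
$$
Taking the supremum over unit vectors $\psi$ shows that $W(t)$ converges strongly as $t\to\pm\infty$. Taking the supremum over unit vectors $f$ shows the same for $W(t)^*=U(0,t)e^{it\Delta}$. The two limits are isometries and are adjoint to each other, so they are unitary.
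\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $t_0$ be a Lebesgue point of the map $t\mapsto\alpha(t,\cdot)\in L^2(\Sd)$. Set $\alpha_\lambda(t,\omega)=\alpha(t_0+\lambda^2t,\omega)$. As $\lambda\to0$, the functions $\alpha_\lambda$ converge to $\alpha(t_0,\cdot)$ boundedly and locally in measure. Let $\Theta(\omega)$ be a normalized eigenfunction for $\mu(t_0)$.

(a) Since $-x\cdot\nabla V=2V$, identity \eqref{polar} gives \eqref{H2} with $\delta=2\mu_*$. Let $\Lambda$ be the supremum in the statement. Proposition \ref{sharp} with $\nu=\sqrt{\mu_*}$, together with \eqref{mass} and \eqref{mono}, gives $\Lambda\le\pi/(2\sqrt{\mu_*})$.

For the reverse inequality, note that $\Lambda$ is independent of $s$, by unitarity. By scaling, it does not change when $\alpha$ is replaced by $\alpha_\lambda$. Put $\nu=\sqrt{\mu(t_0)}$. As in \cite{B1}, consider
$$
u_0(t,x)=r^{-\nu_0}\Theta(\omega)\int_0^\infty e^{-itk^2}J_\nu(kr)\chi(k)\,k\,dk,
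$$
where $\chi\in C_c^\infty(0,\infty)$ and $\int|\chi|^2k\,dk=1$. The Hankel transform is unitary, so $\|u_0(t)\|=1$. Plancherel's theorem in $t$ gives
$$
\|u_0\|_X^2=\pi\int_0^\infty\int_0^\infty J_\nu(kr)^2\,\frac{dr}{r}\,|\chi(k)|^2k\,dk=\frac{\pi}{2\nu}.
$$
Away from $x=0$, the function $u_0$ solves the equation with the static potential $\alpha(t_0,\omega)r^{-2}$. Since $\nu>0$, it is locally in $H^1$, so the equation holds across $x=0$ as well.

Let $u_\lambda$ be the solution for $\alpha_\lambda$ with $u_\lambda(0)=u_0(0)$. Then $u_\lambda-u_0$ has zero data and source $(\alpha_\lambda-\alpha(t_0,\cdot))r^{-2}u_0$. This source tends to zero in $X'$ by dominated convergence. By Theorem \ref{thm1}, $u_\lambda\to u_0$ in $X$. Hence $\Lambda\ge\pi/(2\sqrt{\mu(t_0)})$ for almost every $t_0$, which proves (a).

(b) By scaling, the assumed inequality holds for each $\alpha_\lambda$ with the same constant. Letting $\lambda\to0$, we obtain it for the static coefficient $\alpha(t_0,\cdot)$. We have
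$$
H(t_0)\big(r^{-\nu_0}\phi(\log r)\Theta\big)=r^{-\nu_0-2}\big(-\phi''+\mu(t_0)\phi\big)(\log r)\,\Theta .
$$
Fix $\xi\in\R$ and a nonzero $\chi\in C_c^\infty(\R)$, and take
$$
u=\chi(t/L_1)\,\chi\big((\log r)/L_2\big)\,r^{-\nu_0+i\xi}\,\Theta(\omega).
$$
This choice is allowed by approximation, since $\Theta\in H^2(\Sd)$. Letting $L_1\to\infty$ and then $L_2\to\infty$ gives $1\le C|\xi^2+\mu(t_0)|$. As $\xi$ is arbitrary, $\mu(t_0)\ge1/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We use the objects of Lemma \ref{states}. Let $\psi\in C_c^\infty(B_4)$ be real and equal to $1$ on $B_3$, and set
$$
\tilde u=\lambda^{-1}f_0+e^{-iEt}\psi f_1.
$$
This function has period $2\pi/E\le2\pi$. It solves $i\partial_t\tilde u=(-\Delta+V_\lambda)\tilde u$ outside the compact sets $K_1=\operatorname{supp}\eta\subset D_1$ and $K_2=\{3\le r\le4\}\subset D_2$. We correct it in each $D_j$ separately.

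Let $(P,E')=(f_1,E)$ on $D_1$, and $(P,E')=(\lambda^{-1}f_0,0)$ on $D_2$. In both cases $P>0$, $(-\Delta+V_\lambda)P=E'P$, and $\nabla\log P=O(1)$ in every $C^k$. We can write $\tilde u=e^{-iE't}P(1+q)$, where
$$
q=\lambda^{-1}e^{iEt}f_0/f_1\quad\text{on }D_1,\qquad q=\lambda e^{-iEt}\psi f_1/f_0\quad\text{on }D_2.
$$
By (iii) and (iv), $q\to0$ in every $C^k(\R\times D_j)$ as $\lambda\to\infty$. Also $q(-t,x)=\overline{q(t,x)}$. Hence $n_0=|1+q|^2$ is even in $t$, the phase $\theta=\im\log(1+q)$ is odd in $t$, and both are periodic.

We keep the phase and change the density. For a smooth function $n>0$, put
\begin{equation}\label{ansatz}
u=e^{-iE't}P\,n^{1/2}e^{i\theta},\qquad V=\frac{i\partial_tu+\Delta u}{u}.
\end{equation}
A direct computation gives
$$
2n\im V=\mathcal Ln:=\partial_tn+2\nabla\theta\cdot\nabla n+2\big(\Delta\theta+2\nabla\log P\cdot\nabla\theta\big)n.
$$
The function $R=\mathcal Ln_0$ is periodic and odd in $t$, and tends to zero in every $C^k$. It is supported in $\R\times K_j$, because $\tilde u$ solves the equation with a real potential elsewhere.

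Solve the transport equation $\mathcal Ln_1=-R$, $n_1(0,\cdot)=0$, for $|t|\le\pi/E$ by characteristics. The velocity $2\nabla\theta$ tends to zero. So for large $\lambda$, the function $n_1$ is supported in a fixed compact subset of $D_j$, and $n_1\to0$ in every $C^k$. Since $\theta$ and $R$ are odd, $n_1(-t,x)$ solves the same problem. Thus $n_1$ is even in $t$, and it takes the same value at $t=\pm\pi/E$. It therefore extends to a smooth periodic solution of $\mathcal Ln_1=-R$.

Take $n=n_0+n_1$ in \eqref{ansatz}. Then $\mathcal Ln=0$, so $V$ is real. The function $\Psi=\frac12\log n+i\theta$ tends to zero in every $C^k$, and
$$
V=V_\lambda+i\partial_t\Psi+\Delta\Psi+\nabla\Psi\cdot\nabla\Psi+2\nabla\log P\cdot\nabla\Psi=V_\lambda+o(1).
$$
Since $V_\lambda\ge1$ on $D_j$, we have $V>0$ there for large $\lambda$. Near $\partial D_j$ we have $u=\tilde u$ and $V=V_\lambda$. We extend $u$ by $\tilde u$ and $V$ by $V_\lambda$ outside $D_1\cup D_2$. The resulting functions are smooth and periodic, and $i\partial_tu=(-\Delta+V)u$ everywhere. For $r\ge5$ we have $u=\lambda^{-1}f_0$, so $u$ is nonzero and square integrable.
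\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Part (a) is contained in Proposition \ref{kato}. For (b) we check the hypotheses of Theorem \ref{mmt}.

Testing \eqref{G2} with $e^{iLx\cdot\xi}z(x)$ and letting $L\to\infty$ gives $2a-x\cdot\nabla a\ge\kappa I$. By \eqref{flat} the left side is continuous, so this holds for all $(t,x)$. Equivalently, $\partial_r(r^{-2}a)\le-\kappa r^{-3}I$. Integrating from $r$ to $\infty$, we get $a\ge\frac\kappa2I$.

Now fix $t$ and follow the Hamilton flow of $a\xi\cdot\xi$ on the level set $a\xi\cdot\xi=1$, where $|\xi|$ is comparable to $1$. The derivative of $x\cdot\xi$ along the flow is
$$
(2a-x\cdot\nabla a)\xi\cdot\xi\ge\kappa|\xi|^2\gtrsim1,
$$
while $|x\cdot\xi|\lesssim R$ in $B_R$. So geodesic arcs in $B_R$ have length $O(R)$, uniformly in $t$, and $a$ is nontrapping.

Theorem \ref{mmt} now applies. By (a), its error term satisfies
$$
\|u\|_{L^2(\R\times B_R)}\le R\|u\|_X\lesssim\|u(0)\|.
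$$
This proves (b).
\end{proof}

\end{document}
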